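\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Vol{{\rm Vol}}
\def\ord{{\rm ord}}
\def\Res{{\rm Res}}
\def\sP{\#{\rm P}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The computational complexity of Masur-Veech volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of computing the Masur-Veech volumes of strata of holomorphic differentials. Several algorithms give these volumes exactly, but no polynomial time algorithm is known. We prove that the problem is \#P-complete, even if the orders of the zeros are written in unary and the stratum is connected. The main ingredient is a congruence of von Staudt-Clausen type, which expresses the leading $p$-adic term of a volume as a sum over trees.
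\end{abstract}

\section{Introduction}

\subsection{Masur-Veech volumes}
A {\em profile} is a non-empty list $\mu=(k_1,\ldots,k_n)$ of positive integers. Its size is $|\mu|=k_1+\ldots+k_n$, and its genus $g$ is given by $2g=|\mu|-n+2$. When $g$ is an integer, $\cH(\mu)$ is the stratum of holomorphic differentials on curves of genus $g$ with labeled zeros of orders $k_1-1,\ldots,k_n-1$.

The locus of differentials of area one in $\cH(\mu)$ has finite volume $\Vol(\mu)$ for the measure induced by period coordinates (see~\cite{Mas} and~\cite{Vee}). We normalize it as in~\cite{EMZ} and~\cite{CMSZ}, so that $\Vol(1)=\pi^2/3$ and $\Vol(2,2)=\pi^4/135$. By~\cite{EO}, the number
$$
a(\mu)=\frac{|\mu|!\; k_1\cdots k_n}{2\,(2\pi)^{2g}}\,\Vol(\mu)
$$
is rational. We set $a(\mu)=0$ if $g$ is not an integer.

\subsection{Exact computation}
The volumes can be computed by the algorithm of Eskin and Okounkov~\cite{EO}, or by the induction formulas of~\cite{Sau18} and~\cite{CMSZ}. Both methods involve sums over the set partitions of the zeros. For quadratic differentials in genus zero, on the other hand, the volume is a product with one factor for each singularity~\cite{AEZ}. One may thus ask whether $\Vol(\mu)$ has a formula in the sense of Wilf~\cite{Wil}, that is, one that can be evaluated in polynomial time. We answer this question, with the following conventions.
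\begin{itemize}
\item Profiles are written in unary, so ``polynomial'' means polynomial in $|\mu|$. In the absence of marked points this is the same as polynomial in $g$.
\item The output is the fraction $a(\mu)$, or equivalently $\Vol(\mu)/\pi^{2g}$, written in binary.
\item A function is {\em $\sP$-hard} if every function in $\sP$ can be computed in polynomial time with an oracle for it. It is {\em $\sP$-complete} if, in addition, it can be computed in polynomial time with an oracle in $\sP$.
\end{itemize}

\begin{theorem}\label{th:main}
The function $\mu\mapsto \Vol(\mu)/\pi^{2g}$ is $\sP$-complete. For each fixed $q\geq 1$, it remains so when restricted to the connected strata whose zeros all have order at least $q$.
\end{theorem}

In particular, a polynomial time formula for the volumes would imply ${\rm P}={\rm NP}$.

\begin{corollary}\label{cor:SV}
It is $\sP$-hard to compute, on connected strata, the Siegel-Veech constant of the saddle connections of multiplicity one that join two given distinct zeros.
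\end{corollary}

\subsection{Denominators}
We deduce the hardness from an arithmetic property of the volumes. If $i$ is a vertex of a rooted tree $T$, we write $\deg(i)$ for its valence and $T_i$ for the set formed by $i$ and its descendants. Given a profile $\mu$ and a prime $p$, we say that a tree $T$ with vertex set $\{1,\ldots,n\}$ and root $1$ is {\em $p$-admissible} if
$$
0<\sum_{j\in T_i}(p-k_j)<p\qquad\text{for all } i\neq 1.
$$

\begin{theorem}\label{th:cong}
Let $p$ be an odd prime and $\mu$ a profile of length $n$ and genus $g$. Assume that $2g=r(p-1)$ for an integer $r<p$. Then $p^ra(\mu)$ is $p$-integral, and it is divisible by $p$ if $n>r+1$. If $n=r+1$, then
\begin{equation}\label{for:cong}
p^r a(\mu)\equiv(-1)^{g+1}\sum_{T\ p\text{-admissible}}\ \prod_{i=1}^n k_i^{\deg(i)-1}\pmod p.
\end{equation}
\end{theorem}

The case $n\leq r$ reduces to~\eqref{for:cong}. Indeed, we have $a(\mu,1)=(|\mu|+1)\,a(\mu)$, and the factors that appear while we raise the length to $r+1$ are prime to $p$.

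\begin{corollary}\label{cor:den}
In Theorem~\ref{th:cong}, assume that $n=r+1$ and that $k_i<p$ for all $i$. Then $p^ra(\mu)\equiv(-1)^{g+r} \pmod p$. In particular, $p^r$ is the exact power of $p$ in the denominator of $a(\mu)$.
\end{corollary}

The reader may compare these statements, for $p=5$ and $p=7$, with the values
$$
a(2,2)=\frac1{45},\qquad a(4,2)=\frac{16}{945},\qquad a(3,2,2)=\frac18,\qquad a(4,3,2)=\frac6{25},\qquad a(6,2,1)=\frac{81}{350}.
$$

\subsection{Comments and related works}
The complexity of the numbers arising in enumeration has been studied extensively (see the survey~\cite{Pak}). Characters of symmetric groups are $\sP$-hard for unary input, by~\cite{Hep} (see also~\cite{IPP}). Algorithms for intersection numbers of $\psi$-classes are analyzed in~\cite{EM}, and the denominators of these numbers are studied in~\cite{LX}. To our knowledge, no lower bound was known for Masur-Veech volumes. Let us add four remarks.
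\begin{itemize}
\item The volumes are obtained in~\cite{EO} from sums of characters over all partitions of an integer that tends to infinity. The hardness of a single character value says nothing about such a limit.
\item Approximate values are much easier to obtain. In large genus, $k_1\cdots k_n\Vol(\mu)$ tends to $4$ (see~\cite{Agg} and~\cite{CMSZ}). When the zeros have large enough order, it is given up to any fixed power of $1/g$ by an explicit function of $g$ and $n$ (see~\cite{Sau21}). Theorem~\ref{th:main} applies in this same range.
\item The paper~\cite{CMSZ} contains an expression of the volumes as sums over graphs. For the reduction modulo $p$ we need a different solution of the volume recursion, given in Proposition~\ref{prop:fix}. Its proof adapts the twistor construction of solutions of the dispersionless KP hierarchy due to Takasaki and Takebe~\cite{TT}. The use of interpolation and of Chinese remainders in counting reductions goes back to Valiant (see~\cite{Val}).
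\item We do not determine the optimal superpolynomial running time. We also leave open the complexity of the area Siegel-Veech constants, and thus of the sums of Lyapunov exponents.
\end{itemize}

\section{Solving the volume recursion}

In this section we recall the induction formulas for the volumes, and we solve them by means of a fixed point equation.

\subsection{Notation}
Let $(k_i)_{i\in I}$ be a finite family of positive integers and let $(t_i)_{i\in I}$ be formal variables. For $S\subset I$ we write $\mu_S=(k_i)_{i\in S}$ and $t_S=\prod_{i\in S}t_i$. We work in the rings
$$
R=\QQ[[t_i,\ i\in I]]\qquad\text{and}\qquad \cA=\QQ((z^{-1}))[[t_i,\ i\in I]].
$$
For $f\in\cA$, the symbols $[f]_{<0}$, $[f]_{>0}$, etc.\ denote the parts of $f$ in which the exponent of $z$ satisfies the given inequality. The residue $\Res\, f\,dz$ is the coefficient of $z^{-1}$ in $f$.

With $B_{2j}$ the Bernoulli numbers, we set
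\begin{equation}\label{for:c}
c_j=(2j-1)!\,[x^{2j}]\frac{x/2}{\sin(x/2)}=(-1)^j\,(2^{1-2j}-1)\,\frac{B_{2j}}{2j}\qquad\text{and}\qquad \Phi(w)=\sum_{j\geq1}c_j\,w^{-2j}.
\end{equation}

\subsection{Induction formulas}
We take two results from the literature. The first one is~\cite[formula for the minimal strata]{Sau18}, where it is proved for intersection numbers. These are identified with volumes by~\cite[Theorem~1.1]{CMSZ}. The second one is~\cite[Theorem~1.2]{CMSZ}, which we state in the form given in~\cite[Section~2.2]{Sau21}.

\begin{proposition}\label{prop:rec}
The series $A(x)=1+\sum_{k\geq1}a(k)\,x^{k+1}$ satisfies
\begin{equation}\label{for:rec1}
[x^{2j}]\,A(x)^{2j}=2j\,c_j\qquad\text{for all } j\geq 1.
\end{equation}
For all $k,l\geq1$ and $S\subset I$, we have
\begin{equation}\label{for:rec2}
a(k,l,\mu_S)=(k+l+|\mu_S|)\sum_{m\geq1}\frac1m\ \sum_{S=S_1\sqcup\ldots\sqcup S_m}\ \sum_{\substack{d_1+\ldots+d_m=k\\ e_1+\ldots+e_m=l}}\ \prod_{j=1}^m a(d_j+e_j-1,\mu_{S_j}).
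\end{equation}
Here the sets $S_j$ are ordered and may be empty, and the integers $d_j$ and $e_j$ are positive.
\end{proposition}

\subsection{A fixed point equation}
We consider the following system, with unknowns $V$ and $W$ in $\cA$:
\begin{equation}\label{for:sys}
V=-\big[\Phi(W)\big]_{<0},\qquad W=z-\sum_{i\in I}t_i\,\big[z^{k_i}e^{k_iV}\big]_{>0}.
\end{equation}
The series $\Phi(W)$ is well defined because $W=z$ modulo the $t_i$, and $e^{k_iV}$ is well defined because $V$ has only negative powers of $z$. The terms of $V$ of degree less than $d$ in $t$ determine those of $W$ of degree $d$, and then those of $V$ of degree $d$. Hence~\eqref{for:sys} has a unique solution.

\begin{proposition}\label{prop:fix}
For all $k\geq1$ and $S\subset I$, we have
$$
a(k,\mu_S)=-\frac1k\,[z^{-k-1}t_S]\;e^{kV}.
$$
\end{proposition}

To prove it, we change variable. Let $L=ze^V$. It has the form $L=z+u+O(z^{-1})$ with $u\in R$. Thus a Laurent series in $z^{-1}$ with coefficients in $R$ can be expanded in powers of $L^{-1}$, and residues can be computed in either variable. We define $G_k\in R$ and $F_{k,l}\in R$ by
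\begin{equation}\label{for:GF}
z+u=L+\sum_{k\geq1}G_kL^{-k},\qquad \sum_{k,l\geq1}F_{k,l}\,x^ky^l=-\log\Big(1-\sum_{d,e\geq1}G_{d+e-1}\,x^dy^e\Big).
\end{equation}
Integrating by parts, we find
\begin{equation}\label{for:Gres}
G_k=\Res\,(z+u)L^{k-1}dL=-\frac1k\,\Res\,L^kdz=-\frac1k\,[z^{-k-1}]\,e^{kV}.
\end{equation}
So we have to show that $[t_S]G_k=a(k,\mu_S)$. The first lemma is the classical relation between Faber polynomials and Grunsky coefficients.

\begin{lemma}\label{lem:faber}
For all $l\geq1$, we have $[L^l]_{<0}=-l\sum_{k\geq1}F_{k,l}L^{-k}$.
\end{lemma}

\begin{proof}
Expanding the product and using~\eqref{for:GF}, we get
$$
(1-yL)\Big(1-\sum_{d,e\geq1}G_{d+e-1}L^{-d}y^e\Big)=1-y(z+u)+\sum_{k\geq1}G_ky^{k+1}.
$$
Apply $-\log$ and take the coefficient of $y^l$. The left-hand side gives $L^l/l+\sum_kF_{k,l}L^{-k}$, and the right-hand side gives a polynomial in $z$. As $L^{-k}$ has only negative powers of $z$, the lemma follows.
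\end{proof}

We write $\partial_i=\partial/\partial t_i$ and $E=\sum_{i\in I}k_it_i\partial_i$.

\begin{lemma}\label{lem:flow}
For all $k\geq1$ and $i\in I$, we have $\partial_iG_k=(k+k_i+E)\,F_{k,k_i}$.
\end{lemma}

\begin{proof}
Let $Q=L-\sum_it_iL^{k_i}$. The second equation of~\eqref{for:sys} says that $W=[Q]_{>0}$. Therefore
\begin{equation}\label{for:eta}
W=L-\sum_{i\in I}t_iL^{k_i}+\sum_{k\geq0}\eta_kL^{-k}\qquad\text{with } \eta_k\in R,
\end{equation}
where the last sum is $-[Q]_{\leq0}$. We have $[L]_{<0}=-\sum_k G_kL^{-k}$, so Lemma~\ref{lem:faber} gives
\begin{equation}\label{for:eta1}
\eta_k=G_k-\sum_{i\in I}k_it_iF_{k,k_i}\qquad\text{for } k\geq1.
\end{equation}

Now we fix $i$ and compute $\partial_i\eta_k$. On $\cA$, the derivative $\partial_i$ is taken at fixed $z$, and a prime denotes the derivative in $z$. We evaluate
$$
\Omega=\partial_iW\cdot\frac{L'}{L}-W'\cdot\frac{\partial_iL}{L}
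$$
in two ways. First, by~\eqref{for:sys} we have $V=U-\Phi(W)$, where $U=[\Phi(W)]_{\geq0}$. We substitute $L'/L=1/z+V'$ and $\partial_iL/L=\partial_iV$ in $\Omega$. The two terms containing $\Phi$ cancel by the chain rule, and we are left with
$$
\Omega=\frac{\partial_iW}{z}+U'\,\partial_iW-W'\,\partial_iU.
$$
Since $W$ has only positive powers of $z$, it follows that $[\Omega]_{<0}=0$.

Second, we substitute~\eqref{for:eta} in $\Omega$. The terms obtained by differentiating the powers of $L$ cancel, and we get
$$
\Omega=-\frac{(L^{k_i})'}{k_i}+\sum_{k\geq0}(\partial_i\eta_k)\,L^{-k-1}L'.
$$
The last sum has only negative powers of $z$. It is therefore equal to the derivative of $[L^{k_i}]_{<0}/k_i$, and Lemma~\ref{lem:faber} yields
\begin{equation}\label{for:eta2}
\partial_i\eta_k=k\,F_{k,k_i}\qquad\text{for } k\geq 1.
\end{equation}

Together, \eqref{for:eta1} and~\eqref{for:eta2} give $kG_k=(k+E)\eta_k$. We apply $\partial_i$ to this identity, and we conclude with~\eqref{for:eta2} and the relation $\partial_iE=(E+k_i)\partial_i$.
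\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:fix}]
We show that $[t_S]G_k=a(k,\mu_S)$ for all $k$, by induction on the cardinality of $S$.

For $S=\emptyset$ we set all the $t_i$ to zero. Then $W=z$, $L=ze^{-\Phi(z)}$ and $u=0$. The series $\widetilde A(x)=1+\sum_kG_kx^{k+1}$ satisfies $\widetilde A(1/L)=z/L$. Hence, for all $d\geq1$,
$$
[x^d]\,\widetilde A(x)^d=\Res\; z^d\,\frac{dL}{L}=\Res\; z^d\Big(\frac1z-\Phi'(z)\Big)dz=d\,[z^{-d}]\,\Phi(z).
$$
The series $A$ satisfies the same equations: for even $d$ by~\eqref{for:rec1}, and for odd $d$ because $A$ is even. These equations determine the coefficients one after the other, so $\widetilde A=A$.

Now let $i\notin S$. Lemma~\ref{lem:flow} gives
$$
[t_{S\cup\{i\}}]\,G_k=(k+k_i+|\mu_S|)\;[t_S]\,F_{k,k_i}.
$$
We expand the logarithm in~\eqref{for:GF} and apply the induction hypothesis to the subsets of $S$. The result is the right-hand side of~\eqref{for:rec2} with $l=k_i$, which is $a(k,k_i,\mu_S)$.
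\end{proof}

\section{Reducing the volumes modulo $p$}

In this section we prove Theorem~\ref{th:cong}. We write a volume as a polynomial in the $c_j$, show that one monomial dominates $p$-adically, and compute its coefficient. We apply the previous section with $I=\{2,\ldots,n\}$ and $k=k_1$.

\subsection{Volumes as polynomials in Bernoulli numbers}
Let $\gamma_1,\gamma_2,\ldots$ be indeterminates, with $\gamma_j$ of degree $2j$. Let $\Gamma\subset\QQ[\gamma_1,\gamma_2,\ldots]$ be the ring of divided powers, that is, the $\ZZ$-span of the monomials $\prod_j\gamma_j^{m_j}/m_j!$. Let $\Gamma_+$ be the ideal spanned by the non-constant ones. We use the following standard fact: if a series $f$ has coefficients in $\Gamma_+$, then so does $f^m/m!$ for all $m\geq1$. It follows from the multinomial formula and the integrality of $(dm)!/(d!^m\,m!)$ for $d\geq 1$.

From now on, $(V,W)$ denotes the solution of~\eqref{for:sys} in which each $c_j$ is replaced by $\gamma_j$. We set
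\begin{equation}\label{for:Amu}
A_\mu=-[z^{-k_1-1}t_I]\sum_{m\geq1}k_1^{m-1}\frac{V^m}{m!}.
\end{equation}
By Proposition~\ref{prop:fix}, we have $a(\mu)=A_\mu(c_1,c_2,\ldots)$.

\begin{lemma}\label{lem:int}
The coefficients of $V$ lie in $\Gamma_+$, and those of $W$ lie in $\Gamma$. The polynomial $A_\mu$ lies in $\Gamma$ and is homogeneous of degree $2g$.
\end{lemma}

\begin{proof}
If $V$ has coefficients in $\Gamma_+$ up to degree $d-1$ in $t$, then $W$ has coefficients in $\Gamma$ up to degree $d$. The expansion of $W^{-2j}$ around $z^{-2j}$ involves only integer binomial coefficients, so $V$ has coefficients in $\Gamma_+$ up to degree $d$. This proves the first claim by induction, and~\eqref{for:Amu} then shows that $A_\mu\in\Gamma$.

Give degree $1$ to $z$ and degree $1-k_i$ to $t_i$. By the same induction, $V$ and $W$ are homogeneous of degrees $0$ and $1$. Thus $A_\mu$ has degree $k_1+1+\sum_{i\in I}(k_i-1)=2g$.
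\end{proof}

\subsection{The dominant monomial}
We now assume that $2g=r(p-1)$ with $r<p$, and we set $h=(p-1)/2$. Recall the von Staudt-Clausen theorem: $B_{2j}$ is $p$-integral if $p-1$ does not divide $2j$, and $pB_{2j}\equiv-1\pmod p$ if it does.

\begin{lemma}\label{lem:dom}
The number $p^ra(\mu)$ is $p$-integral, and $p^ra(\mu)\equiv(-1)^g\,[\gamma_h^r]A_\mu\pmod p$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{for:ord}
\ord_p(c_j)\geq-\frac{2j-1}{p-1}\qquad\text{for all } j\leq g \text{ with } j\neq h.
\end{equation}
If $2j<2p$, then $p$ does not divide $2j$. By~\eqref{for:c}, $c_j$ is then $p$-integral, unless $2j=2(p-1)$, in which case $\ord_p(c_j)\geq-1$. If $2j\geq2p$, then $\ord_p(c_j)\geq-2$ because $2j<p^2$, while the right-hand side of~\eqref{for:ord} is less than $-2$. This proves the claim.

For $m\geq1$ we have $\ord_p(m!)<m/(p-1)$. With~\eqref{for:ord}, this gives
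$$
\ord_p\Big(\frac{c_j^m}{m!}\Big)>-\frac{2jm}{p-1}\qquad\text{for } j\neq h.
$$
For $j=h$, we have $2^{1-2h}-1\equiv1$ and $2h\equiv-1$ modulo $p$, so $pc_h\equiv(-1)^h$. Thus $\ord_p(c_h^m/m!)=-2hm/(p-1)$ for all $m\leq r$.

It follows that each monomial $\prod_jc_j^{m_j}/m_j!$ of degree $2g$ has valuation greater than $-r$, with the single exception of $c_h^r/r!$. By Lemma~\ref{lem:int}, $a(\mu)$ is an integer combination of these monomials. We conclude since $(pc_h)^r\equiv(-1)^{hr}=(-1)^g$.
\end{proof}

\subsection{The sum over trees}
It remains to compute the coefficient of $\gamma_h^r$.

\begin{lemma}\label{lem:tree}
Modulo $p$, the coefficient $[\gamma_h^r]A_\mu$ vanishes if $n>r+1$. If $n=r+1$, it is congruent to $-\sum_T\prod_{i}k_i^{\deg(i)-1}$, where $T$ runs over the $p$-admissible trees.
\end{lemma}

\begin{proof}
We set $\gamma_h=\gamma$ and $\gamma_j=0$ for $j\neq h$, and we impose $\gamma^{r+1}=0$ and $t_i^2=0$. This does not affect the coefficient that we want. Now $V$ is divisible by $\gamma$ and $r<p$, so the exponentials in~\eqref{for:sys} are polynomials in $V$ with $p$-integral coefficients. Hence we can reduce~\eqref{for:sys} and~\eqref{for:Amu} modulo $p$.

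In characteristic $p$ we have $W^p=z^p$, because $t_i^p=0$. Thus $\Phi(W)=\gamma W^{1-p}=\gamma z^{-p}W$, and the system becomes
$$
V=-\gamma z^{1-p}+\gamma\sum_{i\in I}t_i\Big[z^{-p}\big[z^{k_i}e^{k_iV}\big]_{>0}\Big]_{<0}.
$$
By induction, the degree in $\gamma$ of each monomial of $V$ is at least its degree in $t$. The monomial $t_I$ has degree $n-1$, so the first claim follows.

Assume that $n=r+1$. Then only the monomials of $V$ with equal degrees in $\gamma$ and $t$ contribute to the coefficient of $\gamma^rt_I$. Their sum $V^\circ$ satisfies the same equation as $V$, without the term $-\gamma z^{1-p}$. For $S\subset I$, let $y(S)=\sum_{i\in S}(p-k_i)$. By induction on $S$, we have
$$
V^\circ=\sum_{\emptyset\neq S\subset I}v_S\,\gamma^{|S|}z^{-y(S)}t_S,
$$
where $v_S=0$ unless $0<y(S)<p$, and in this case
$$
v_S=\sum_{i\in S}\ \sum_{\Pi}\ k_i^{|\Pi|}\prod_{C\in\Pi}v_C.
$$
The inner sum runs over the partitions $\Pi$ of $S\setminus\{i\}$ into non-empty unordered blocks. Indeed, the coefficient of $t_{S\setminus\{i\}}$ in $z^{k_i}e^{k_iV^\circ}$ is a multiple of $z^{p-y(S)}$, so the two truncations keep it exactly when $0<y(S)<p$.

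This is the recursion that splits a rooted tree at its root. Therefore $v_S$ is a sum over the rooted trees $T$ on $S$ such that $0<y(T_i)<p$ for all $i\in S$. The weight of $T$ is the product of the $k_i$, each raised to the number of children of $i$.

Finally, we have $|\mu|=2g-2+n=rp-1$, so $y(I)=k_1+1$. Formula~\eqref{for:Amu} gives
$$
[\gamma^r]A_\mu\equiv-\sum_{\Pi}k_1^{|\Pi|-1}\prod_{C\in\Pi}v_C,
$$
where $\Pi$ now runs over the partitions of $I$. Joining the roots of the trees on the blocks of $\Pi$ to the vertex $1$, we obtain each $p$-admissible tree once, with the stated weight.
\end{proof}

Theorem~\ref{th:cong} follows from Lemmas~\ref{lem:dom} and~\ref{lem:tree}.

\begin{proof}[Proof of Corollary~\ref{cor:den}]
The $n$ integers $p-k_i$ are positive and add up to $p+1$. As $n\leq p$, one of them is at least $2$, and we may assume that it is $p-k_1$. Then all trees are $p$-admissible. By Cayley's formula, the sum in~\eqref{for:cong} equals $|\mu|^{n-2}=(rp-1)^{r-1}\equiv(-1)^{r-1}$.
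\end{proof}

\section{Counting packings with volumes}

In this section we prove Theorem~\ref{th:main}, by encoding a $\sP$-hard packing problem in the trees of formula~\eqref{for:cong}.

\subsection{Packings}
Let $X$ be a set of $m\geq1$ {\em items} with positive integer sizes $x_i$, and let $Y$ be a set of $s\geq1$ {\em bins} with positive integer capacities $b_j$. We assume that $\sum_ix_i=\sum_jb_j$, and we call this total $M$. A {\em packing} is a map $X\to Y$ such that the sizes of the items sent to each bin $j$ add up to $b_j$. Let $N$ be the number of packings.

The next lemma is known (see~\cite{Hep} and~\cite{IPP}). We give a short proof for completeness.

\begin{lemma}\label{lem:pack}
Computing $N$ is $\sP$-hard when the sizes and capacities are written in unary.
\end{lemma}

\begin{proof}
Counting the matchings of all sizes in a graph is $\sP$-hard~\cite{Val}. Consider a simple graph on the vertex set $\{1,\ldots,\nu\}$. For a vertex $v$ and an edge $e=uv$, we set
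$$
\alpha_v=7\nu^3+v+2\nu v^2\in(7\nu^3,10\nu^3]\qquad\text{and}\qquad\beta_e=\alpha_u+\alpha_v\in(14\nu^3,20\nu^3].
$$
For $u\neq v$ we have $u+v<2\nu$. So $\alpha_u+\alpha_v$ determines $u+v$ and $u^2+v^2$, and hence the pair $\{u,v\}$.

The items are the vertices and the edges, with sizes $\alpha_v$ and $\beta_e$. There is a bin of capacity $\beta_e$ for each edge $e$, and one more bin of capacity $\sum_v\alpha_v$. By the bounds above, the bin of an edge can only be filled with one edge or with two vertices. It thus contains either $e$ itself or the two ends of $e$.

The edges whose bins contain their ends form a matching. Conversely, each matching comes from exactly one packing, since the remaining items must go to the last bin and fill it exactly. So $N$ is the number of matchings.
\end{proof}

\subsection{From packings to trees}
We set $r=m+s$. For $S\subset X\sqcup Y$, let
$$
\delta(S)=\sum_{i\in S\cap X}x_i-\sum_{j\in S\cap Y}b_j.
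$$
We consider trees on the vertex set $\{\rho\}\sqcup X\sqcup Y$, rooted at the extra vertex $\rho$. Such a tree is {\em feasible} if $\delta(T_v)\geq0$ for all $v\neq\rho$. We define a polynomial in $\ZZ[\lambda,\eps]$, of total degree at most $r-1$, by
$$
\Theta(\lambda,\eps)=\sum_{T\text{ feasible}}(s\eps-1)^{\deg(\rho)-1}\prod_{i\in X}(-\lambda x_i)^{\deg(i)-1}\prod_{j\in Y}(\lambda b_j-\eps)^{\deg(j)-1}.
$$

\begin{lemma}\label{lem:coef}
The coefficient of $\lambda^0\eps^m$ in $\Theta$ is $(-1)^{r-1}N$.
\end{lemma}

\begin{proof}
A feasible tree contributes to $\Theta(0,\eps)$ only if all the items are leaves. The sets $T_v$, for $v$ a child of $\rho$, form a partition of $X\sqcup Y$. As $\delta(X\sqcup Y)=0$, they all satisfy $\delta(T_v)=0$. So none of them is a single item, and the children of $\rho$ are bins.

Let $d\leq s$ be their number. The bins have $r-d$ children in total, so the tree contributes $(s\eps-1)^{d-1}(-\eps)^{r-d}$. This is divisible by $\eps^{m+1}$ if $d<s$.

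If $d=s$, then every bin is a child of $\rho$, every item is a child of a bin, and $\delta(T_j)=0$ for every bin $j$. These trees are in bijection with the packings. Each of them contributes $(-1)^{s-1+m}$ to the coefficient of $\eps^m$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $\eps\geq2q+1$ be odd, let $\lambda>s\eps$ be even, and let $p>\lambda M+s\eps$ be prime. Consider the profile
$$
\mu=\Big(s\eps-1,\ (p-\lambda x_i)_{i\in X},\ (p+\lambda b_j-\eps)_{j\in Y}\Big).
$$
It has size $rp-1$ and genus $g=r(p-1)/2$. The stratum is connected, its zeros have order at least $q$, and
$$
p^ra(\mu)\equiv(-1)^{g+1}\,\Theta(\lambda,\eps)\pmod p.
$$
\end{lemma}

\begin{proof}
The profile has length $r+1$, which gives the stated size and genus. All its entries are at least $s\eps-1\geq q+1$. The entries indexed by $Y$ are even, so there is a zero of odd order. There are also at least three zeros, so the stratum is connected by the classification of Kontsevich and Zorich~\cite{KZ}.

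We have $r\leq2M<p$, so Theorem~\ref{th:cong} applies, with the first entry as the root. For a non-empty set $S\subset X\sqcup Y$, we have
$$
\sum_{v\in S}(p-k_v)=\lambda\,\delta(S)+\eps\,|S\cap Y|.
$$
This number is at most $\lambda M+s\eps$, hence less than $p$. It is positive if $\delta(S)>0$. It is also positive if $\delta(S)=0$, because $S$ then contains a bin. It is negative if $\delta(S)<0$, because $\lambda>s\eps$. So the $p$-admissible trees are exactly the feasible ones, and their weights in~\eqref{for:cong} and in $\Theta(\lambda,\eps)$ agree modulo $p$.
\end{proof}

\subsection{Completeness}
Before concluding, we check that an oracle in $\sP$ is enough to compute the volumes.

\begin{lemma}\label{lem:upper}
There is a positive integer $D(\mu)$, computable in polynomial time, such that the function $\mu\mapsto D(\mu)\,a(\mu)$ belongs to $\sP$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:fix} with $I=\emptyset$ gives $a(k)=-k^{-1}[z^{-k-1}]e^{-k\Phi(z)}$. So the positive numbers $a(1),a(3),\ldots,a(2g-1)$, and a common denominator $D_0$ for them, can be computed in polynomial time. We set $D(\mu)=(g!)^{n-1}D_0^{\,g}$.

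Apply~\eqref{for:rec2} repeatedly, always to the first two entries, until all profiles have length one. This writes $a(\mu)$ as a sum over the successive choices of $m$, $S_j$, $d_j$ and $e_j$.

At each step, the genera of the factors add up to the genus of the initial profile, and they are positive integers in a non-zero term. So $m\leq g$ at each step, and there are at most $g$ factors at the end. The sum over the factors of their lengths minus one decreases by one at each step, so there are $n-1$ steps.

Hence each non-zero term has a description of polynomial length. Its product with $D(\mu)$ is a positive integer, computable in polynomial time from this description. A sum of this kind is a function in $\sP$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:pack} and~\ref{lem:upper}, it suffices to compute $N$ in polynomial time with an oracle for the volumes of the strata of Lemma~\ref{lem:profile}. Let $\lambda_0=2s(q+r)$, and consider the grid of pairs $(\lambda,\eps)$ with
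$$
\lambda\in\{\lambda_0+2,\lambda_0+4,\ldots,\lambda_0+2r\}\qquad\text{and}\qquad\eps\in\{2q+1,2q+3,\ldots,2q+2r-1\}.
$$
Let $p$ be a prime greater than $P=(M+1)(\lambda_0+2r)$. The hypotheses of Lemma~\ref{lem:profile} hold at each point of the grid. So $r^2$ calls to the oracle, on profiles of size $rp-1$, give the values of $\Theta$ modulo $p$ on the grid.

The $r$ values taken by each variable are distinct modulo $p$, and $\Theta$ has degree less than $r$. Lagrange interpolation thus gives all the coefficients of $\Theta$ modulo $p$. By Lemma~\ref{lem:coef}, we obtain $N$ modulo $p$.

We do this for the first $ms$ primes greater than $P$. By Chebyshev's estimates, these primes are bounded by a polynomial in $M$. Their product exceeds $2^{ms}>s^m\geq N$, so the Chinese remainder theorem gives $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SV}]
Let $\cH(\mu)$ be connected, and let $\mu'$ be obtained from $\mu$ by replacing two entries $k$ and $l$ with $k+l-1$. By~\cite[Section~8]{EMZ}, the Siegel-Veech constant of the saddle connections of multiplicity one between these two zeros is
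$$
(k+l-1)\,\frac{\Vol(\mu')}{\Vol(\mu)}.
$$
Start from a profile $\mu$ as in Lemma~\ref{lem:profile}. Keep one zero of odd order aside, and merge the others, two at a time, until two zeros remain. All the strata in this sequence, except perhaps the last, are connected by~\cite{KZ}. So an oracle for the Siegel-Veech constants gives the ratio of $\Vol(\mu)$ to the volume of a stratum with two zeros.

The latter volume can be computed in polynomial time, because~\eqref{for:rec2} reads
$$
a(k,l)=-(k+l)\,[x^ky^l]\log\Big(1-\sum_{d,e\geq1}a(d+e-1)\,x^dy^e\Big).
$$
We thus obtain all the volumes used in the proof of Theorem~\ref{th:main}.
\end{proof}

\end{document}
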